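\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\begin{document}

\title[Periodic plus linear potentials]
{Schr\"odinger operator with periodic plus linear potentials:
Wannier--Stark ladders at every field strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the resonances of the operator $-d^2/dx^2+p(x)-fx$ on the line,
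where $p$ is an arbitrary real trigonometric polynomial of degree $N\ge1$
and $f>0$ is an arbitrary field. The resonances form periodic sequences, the
Wannier--Stark ladders. We show that:
1) the ladders correspond to the zeros of one entire function of order $N/2$,
whose type is computed,
2) there are always infinitely many ladders, and the $n$-th one lies at the
distance $\frac{2f}{N}\log n+O(1)$ from the real line,
3) if $\pi f$ is irrational, then the resonances obey an explicit Weyl law
and their real parts are uniformly distributed,
4) if $\pi f$ is rational, then this law fails.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $H$ be the Wannier--Stark operator in $L^2(\R)$,
\begin{equation}\label{H}
Hy=-y''+(p(x)-fx)y,\qquad p(x)=\sum_{0<|j|\le N}p_je^{-ijx},\quad
p_{-j}=\overline{p_j},\quad p_N\ne0,
\end{equation}
where $f>0$ and $N\ge1$. It describes a particle in a lattice under a
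constant force. Up to an additive constant, $p$ is any nonconstant real
trigonometric polynomial. The spectrum of $H$ is absolutely continuous and
covers $\R$, see \cite{BC}. Translation by $2\pi$ turns $H$ into $H-h$, where
$h=2\pi f$.

We use principal branches of all powers and logarithms, and put
\[
z=\la+fx,\qquad \theta(z)=\frac{2}{3f}z^{3/2},\qquad
\{y_1,y_2\}=y_1y_2'-y_1'y_2 .
\]
The equation $Hy=\la y$ has solutions $\Phi,\Psi^\pm$, entire in $x$ and
$\la$ (see Lemma \ref{LJ}), which for real $\la$ are fixed by
\[
\Phi\sim(-z)^{-1/4}e^{-\theta(-z)}\quad(x\to-\infty),\qquad
\Psi^\pm\sim z^{-1/4}e^{\pm i\theta(z)}\quad(x\to+\infty).
\]
The Jost functions $D^\pm(\la)=\{\Phi,\Psi^\pm\}$ are entire and
$h$-periodic. For $\Im\la>0$ the kernel of $(H-\la)^{-1}$ equals
$-\Phi(x,\la)\Psi^+(x',\la)/D^+(\la)$, $x<x'$. It continues meromorphically
to $\C$, and its poles are the zeros of $D^+$.

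\medskip\noindent{\bf Definition.} {\it A resonance of $H$ is a zero of
$D^+$, counted with its multiplicity. If $\la$ is a resonance, then the
sequence $\la+h\Z$ is called a ladder.}

\medskip
The first theorem collects all ladders in one entire function.

\begin{theorem}\label{T1}
i) There is an entire function $D$ such that $D^+(\la)=D(e^{i\la/f})$. It has
no zeros in the disc $|\zeta|\le1$, and $\la\mapsto e^{i\la/f}$ gives a
bijection between the ladders and the zeros of $D$.

\noindent ii) The function $D$ has order $N/2$, and
\begin{equation}\label{type}
\log\max_{|\zeta|=r}|D(\zeta)|=\Big(\frac2N|p_N|^{1/2}+o(1)\Big)r^{N/2}
\qquad\text{as }r\to\infty .
\end{equation}
\end{theorem}

\noindent{\bf Remark.} For odd $N$ the order is not an integer, so $D$ has
infinitely many zeros. For even $N$ the growth alone does not force a single
zero.

\medskip
For a bounded interval $J\subset\R$ let $\cN(T,J)$ be the number of resonances
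with $\Re\la\in J$ and $|\Im\la|\le T$. Then $\cN(T)=\cN(T,[0,h))$ counts the
ladders down to the depth $T$. Let $\la_1,\la_2,\dots$ be the resonances with
$\Re\la\in[0,h)$, ordered by increasing $|\Im\la|$.

\begin{theorem}\label{T2}
For every $p$ in \eqref{H} and every $f>0$ the operator $H$ has infinitely
many ladders. More precisely, there is $C=C(p,f)$ such that for all large $T$
\begin{equation}\label{two}
C^{-1}e^{NT/(2f)}\le\cN(T)\le Ce^{NT/(2f)} .
\end{equation}
Equivalently, $|\Im\la_n|=\frac{2f}N\log n+O(1)$ as $n\to\infty$.
\end{theorem}

\noindent{\bf Remark.} 1) Nothing is assumed to be small or large. For
sufficiently large $f$ the existence of resonances is a theorem of Agler and
Froese \cite{AF}.

\noindent 2) For constant $p$ there are no resonances. So among real
trigonometric polynomials the constants are characterized by having finitely
many ladders at one value of the field.

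\medskip
The precise asymptotics depend on the arithmetic of $f$.

\begin{theorem}\label{T3}
i) Let $\pi f\notin\QQ$. Then for every bounded interval $J$
\begin{equation}\label{weyl}
\cN(T,J)=\Big(\frac{|J|}{2\pi f}+o(1)\Big)|p_N|^{1/2}e^{NT/(2f)}
\qquad\text{as }T\to\infty .
\end{equation}
In particular, $|\Im\la_n|=\frac fN\log\frac{n^2}{|p_N|}+o(1)$, and the
sequence $\Re\la_n$ is uniformly distributed in $[0,h)$.

\noindent ii) Let $\pi f\in\QQ$. Then \eqref{weyl} fails even on average:
\begin{equation}\label{fail}
\limsup_{T\to\infty}\ e^{-NT/(2f)}\,\frac N{2f}\int_0^T\cN(t)\,dt<|p_N|^{1/2}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} 1) Only the highest harmonic of $p$ enters
\eqref{weyl}.

\noindent 2) For rational $\pi f$ we obtain \eqref{two} and \eqref{fail}, but
not an exact constant. We make no claim about potentials with infinitely many
harmonics.

\medskip
The ladders go back to Wannier \cite{W}; the physical literature is reviewed
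in \cite{GKK}. Herbst and Howland \cite{HH} defined them rigorously for
analytic potentials. Their existence was then established in asymptotic
regimes: for strong fields in \cite{AF}, and for weak fields or in the
semiclassical limit in \cite{BD}, \cite{BG}, \cite{CH}, \cite{GMS}. A
dependence of the resonances on number-theoretic properties of the field has
long been expected, see \cite{A} and the discussion in \cite{FK}.

The closest earlier work is the note of Fedotov and Klopp \cite{FK} on the
cosine potential, $N=1$. They described the inverse reflection coefficient far
from the real line by a regularized cubic exponential sum. When, in our
units, $\pi f$ is rational, they deduced the asymptotics of the distant
ladders. The cubic phase in our Lemma \ref{LS} is theirs, and for $N=1$ that
lemma is a coefficientwise form of their description. To our knowledge, the
distribution of the resonances for irrational $\pi f$ was not known for any
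nonconstant $p$, and their existence for all $p$ and $f$ in \eqref{H} was open.

In viewing resonances as zeros of an entire function we follow Korotyaev's
paper \cite{K} on periodic plus compactly supported potentials. There the two Jost functions, which live on a Riemann
surface, are combined into one entire function whose zeros are the states.
Its exact type is found by a Paley--Wiener argument, and Levinson's theorem
counts the zeros. We also pass to one entire function, now by descending from
the $\la$-plane to the plane of $\zeta=e^{i\la/f}$. We also study it through a
combination of the two Jost functions, namely $S=D^+/D^-$, and obtain the
count from the exact type.

The tools here are different. Instead of the Paley--Wiener
argument we compute the Laurent coefficients of $S$. They are governed by
complex turning points, as are the gap lengths of the Hill operator in the
work of Grigis \cite{G}. Instead of Levinson's theorem we use the
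autocorrelations of these coefficients. This idea is taken from Borichev,
Nishry and Sodin \cite{BNS}, who treated Taylor series with polynomial phases;
see also \cite{EO}. For rational $\pi f$ and even $N$ a further argument is
required, which rules out that $D$ behaves like the exponential of a polynomial.

In Section 2 we construct the Jost solutions and follow them up to the turning
points. Section 3 contains the asymptotics of the coefficients of $S$ and two
consequences. Theorems \ref{T1}--\ref{T3} are proved in Section 4.

\section{Preliminaries}

A real translation of $x$ rotates $p_N$ and shifts $\la$ by a real constant.
This does not affect the theorems, so we assume $p_N>0$ and put
\[
a=p_N^{1/2},\qquad \rho=\frac N2,\qquad \sigma=\frac a\rho,\qquad
\omega=e^{2\pi i/N},\qquad G(\nu)=\Big(\frac{ea}{\nu}\Big)^{\nu/\rho}.
\]
The letters $c,C$ denote various positive constants. Our equation is
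\begin{equation}\label{eq}
y''+Qy=0,\qquad Q=\la+fx-p(x),\qquad x,\la\in\C .
\end{equation}
We call a function $g$ \emph{covariant} if $g(x+2\pi,\la)=g(x,\la+h)$. Both
$z$ and $Q$ are covariant.

We need the Liouville--Green estimate (cf. \cite[Ch.~6]{O}) in the following
form. Let $q$ be a nonvanishing branch of $\sqrt Q$, let $\xi'=-iq$, and for a
solution $y$ of \eqref{eq} put
\[
w=q^{-1/2}e^{\xi},\qquad u=y/w,\qquad E_y=|u-1|+|u'/q| .
\]

\begin{lemma}\label{LG}
Let $L$ be a segment or a half-line, oriented away from its end $x^0$, which
may be at infinity. Assume that $\Re\xi(x)\ge\Re\xi(x')-1$ whenever $x$ follows
$x'$ on $L$, and that
\[
V(x)=\int_{x^0}^x\big(|Q''||Q|^{-3/2}+|Q'|^2|Q|^{-5/2}\big)|dx|\le1 .
\]
If $x^0$ is finite, then every solution satisfies
$E_y(x)\le C(E_y(x^0)+V(x))$ on $L$, with an absolute constant $C$. If
$x^0=\infty$, then there is a solution with $E_y\le CV$.
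\end{lemma}

\begin{proof}
Let a dot denote $d/d\xi$. Then $\ddot u+2\dot u=\psi u$, where
$|\psi\,d\xi|=|Q^{-1/4}(Q^{-1/4})''dx|\le dV$. Hence, with $\xi^0=\xi(x^0)$,
\[
u=u(x^0)+\frac{\dot u(x^0)}2\big(1-e^{2(\xi^0-\xi)}\big)
+\frac12\int_{\xi^0}^{\xi}\big(1-e^{2(\tilde\xi-\xi)}\big)\psi u\,d\tilde\xi .
\]
All exponentials here are bounded by $e^2$. Gronwall's inequality gives the
bound for $u-1$, and differentiation gives the bound for $\dot u$. If
$x^0=\infty$, we replace the first two terms by $1$ and solve by iteration.
\end{proof}

Fix $b,\gamma>0$. For $|\Im x|\le b$, $|\arg z|\le\pi-\gamma$ and large $|z|$
we take $q=\sqrt Q$ and
\begin{equation}\label{xi}
\xi(x,\la)=-i\theta(z)+i\int_0^\infty(q-\sqrt z\,)(x+t,\la)\,dt
=-i\theta(z)+O(|z|^{-1/2}).
\end{equation}
The convergence and the estimate follow by one integration by parts, because
$q-\sqrt z=-\frac12pz^{-1/2}+O(|z|^{-3/2})$ and $p$ has a periodic primitive.
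Below, $w$ and $E_y$ refer to this choice. Note that $w$ is covariant.

\begin{lemma}\label{LJ}
i) There are covariant solutions $\Psi^-,\Phi$ of \eqref{eq}, entire in
$(x,\la)$, such that for all $b,\gamma>0$, uniformly as $|z|\to\infty$,
\begin{gather}
E_{\Psi^-}=O(|z|^{-1/2})\qquad\text{if }\ |\Im x|\le b,\ \ \Im\la<fb,\ \
|\arg z|\le\pi-\gamma,\label{asP}\\
\Phi\sim(-z)^{-1/4}e^{-\theta(-z)},\quad \Phi'/\Phi\sim\sqrt{-z}
\qquad\text{if }\ x\in\R,\ \ |\arg(-z)|\le\pi-\gamma.\label{asF}
\end{gather}
We put $\Psi^+(x,\la)=\overline{\Psi^-(\bar x,\bar\la)}$.

\noindent ii) The functions $D^\pm$ are $h$-periodic and
$D^+(\la)=\overline{D^-(\bar\la)}$. In the half-plane $\Im\la\le0$ we have
$c\le|D^-|\le C$, and $D^-\to-2e^{i\pi/4}$ as $\Im\la\to-\infty$.

\noindent iii) The function $S=D^+/D^-$ satisfies
\begin{equation}\label{SR}
S=\frac{\Psi^+}{\Psi^-}+\frac{2i\Phi}{D^-\Psi^-},\qquad
\Big(\frac{\Psi^+}{\Psi^-}\Big)'=\frac{2i}{(\Psi^-)^2}.
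\end{equation}
\end{lemma}

\begin{proof}
i) Let $\Im\la<fb$. On the line $\Im x=-b$ we have $\Im z<0$, so
$\Im\theta(z)$ increases as $x$ moves to the left. By \eqref{xi}, Lemma
\ref{LG} applies on this line with $x^0=+\infty$ and $V=O(|z|^{-1/2})$. It gives
a solution $\Psi^-$, holomorphic in $\la$ since the iterations converge locally
uniformly. On vertical segments $\Re\xi$ increases upwards, because $\Re q>0$.
A second use of Lemma \ref{LG} gives \eqref{asP}.

Suppose that $E_{y_1},E_{y_2}\to0$ as $\Re x\to+\infty$ along a horizontal line
with $\Im z<0$. Then $\{y_1,y_2\}=o(e^{2\xi})\to0$ and $y_1/y_2\to1$, so
$y_1=y_2$. Therefore $\Psi^-$ does not depend on $b$, is entire, and is
covariant. The solution $\Phi$ is obtained in the same way on the real line,
with $x^0=-\infty$ and $\xi'=\sqrt{-Q}$. It is real for real $x,\la$.

ii), iii) Periodicity follows from covariance, and the symmetry from the
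definition of $\Psi^+$. For real $\la$ the asymptotics give
$\{\Psi^-,\Psi^+\}=2i$, and then this holds for all $\la$. Hence
$2i\Phi=D^+\Psi^--D^-\Psi^+$, which yields \eqref{SR}. It also shows that
$D^+$ and $D^-$ have no common zero, so $D^+D^-=|D^-|^2>0$ on $\R$. If
$\Im\la<0$, then $\Psi^-\in L^2(\R_+)$ and $\Phi\in L^2(\R_-)$, so
$D^-(\la)\ne0$ because $H$ is self-adjoint. Finally,
$\theta(-\la)=-i\theta(\la)$ for $\Im\la<0$. Computing $D^-$ at $x=0$ from
\eqref{asP}, \eqref{asF} for $0\le\Re\la\le h$, we get the stated limit, and
hence the bounds.
\end{proof}

Next we study large energies. We write $\la=k^2$, $\nu=2k$, where $k$ is in
the sector
\[
\Sigma=\{k:\ |k|>k_0,\ |\arg k|<\delta\},\qquad
\Sigma_-=\{k\in\Sigma:\Im k\le0\}.
\]
Here $\delta$ is small and $k_0$ is large. Both sets are invariant under
$\la\mapsto\la+h$. Asymptotics are uniform in $\arg k$. Define
\[
x_l=\frac{2\pi l}N+\frac i\rho\log\frac ka,\qquad l=0,\dots,N-1,
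\qquad\text{so that}\quad p_Ne^{-iNx_l}=k^2 .
\]
Then $k^{-2}Q(x_l+s)=1-e^{-iNs}+o(1)$, if $\Re s$ is bounded, $\Im s\le2$ and
$\Im(x_l+s)\ge0$. By Rouch\'e's theorem $Q$ has a simple zero $t_l=x_l+o(1)$,
holomorphic in $k$. By the maximum principle near $s=0$,
\begin{equation}\label{Qs}
Q(t_l+s)=k^2(1-e^{-iNs})(1+o(1)),\qquad
|\Re s|\le\frac{3\pi}{2N},\quad -\Im t_l\le\Im s\le1 .
\end{equation}
Let $\Pi_l$ be the set of these $s$ for which $\Im s\le0$ or
$|\Re s|\ge\frac\pi{2N}$. There $\Re(1-e^{-iNs})\ge0$. Put
\[
\Omega=[-4\pi,4\pi]\cup\bigcup_l(t_l+\Pi_l),\qquad
I_l=t_l+\Big[-\frac\pi N,\frac\pi N\Big]\subset\Omega .
\]
Each point of $\Omega$ is reached from $0$ inside $\Omega$ by a real segment
followed by an upward vertical one, of total length $O(\log|k|)$. We continue
$q$ and $\xi$ along these paths. By \eqref{Qs}, $|\arg q|\le\pi/3$, so $\Re\xi$
increases upwards. Since $q=k+O(1/k)$ for bounded $x$, $\Re\xi$ also increases
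along each segment from $-i$ to a point of $[-4\pi,4\pi]$, if $\delta$ is small.
We get
\begin{equation}\label{up}
\Re\xi(x)\ge\Re\xi(-i)+\frac{|k|}2,\qquad
|e^{-2\xi(x)}|\le e^{C|k|}|e^{2i\theta(\la)}|,\qquad x\in\Omega .
\end{equation}

The estimate \eqref{asP} does not cover the upper half of $\Sigma$. We
therefore work first with the solution $y(x,\la)$ of \eqref{eq} defined by
$y=w$, $y'=w'$ at $x=-i$. It is holomorphic in $k\in\Sigma$.

\begin{lemma}\label{LT}
Let $k\in\Sigma$.

\noindent i) $E_y=O(|k|^{-3})$ on $[-4\pi,4\pi]$, and
$|y|^{-2}\le C|k||e^{-2\xi}|$ on $\Omega$.

\noindent ii) Within the distance $o(1)$ of the ends of $I_l$ we have
$|y|^{-2}\le e^{-c|k|}|e^{-2\xi(t_l)}|$. Moreover,
\begin{equation}\label{airy}
\int_{I_l}\frac{dx}{y^2}=\Big(\frac12+o(1)\Big)e^{-2\xi(t_l)},\qquad
\int_{I_l}\frac{|dx|}{|y|^2}\le C|e^{-2\xi(t_l)}| .
\end{equation}
iii) There are constants $c_j\in\C$, independent of $l$, such that
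\begin{equation}\label{act}
e^{-2\xi(t_l)}=e^{2i\theta(\la)+2\pi il\nu/N}\,G(\nu)\,e^{P_l(\nu)+o(1)},\qquad
P_l(\nu)=\sum_{1\le j\le\rho}c_j\,\omega^{lj}\nu^{1-j/\rho}.
\end{equation}
\end{lemma}

\begin{proof}
i) The first bound is Lemma \ref{LG} on the segments from $-i$. On
$t_l+\Pi_l$ we have $|Q'|+|Q''|\le C|k|^2$ and $|Q|\ge c|k|^2\min(1,|s|)$. So
Lemma \ref{LG} on vertical segments gives
\begin{equation}\label{out}
E_y(t_l+s)\le\frac C{|k|}\big(\log|k|+|s|^{-3/2}\big),\qquad
s\in\Pi_l,\quad |s|\ge C_0|k|^{-2/3},
\end{equation}
where $C_0$ is so large that the right side is at most $\frac12$. Near $t_l$ put
\[
\tau=i(Nk^2)^{1/3}s,\qquad Y(\tau)=(Nk^2)^{1/6}e^{-\xi(t_l)}y(t_l+s).
\]
By \eqref{Qs}, $Y''=\tau(1+o(1))Y$ locally uniformly. For fixed large
$\tau>0$, \eqref{out} shows that $Y'(\tau)$ stays bounded and
\[
Y(\tau)=\tau^{-1/4}e^{-\frac23\tau^{3/2}}\big(1+O(\tau^{-3/2})+o(1)\big).
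\]
Thus the functions $Y$ form a normal family, whose only possible limit as
$k\to\infty$ is $2\sqrt\pi\Ai$. For small $s\in\Pi_l$ we have
$|\arg\tau|\le\frac\pi2+\delta$, and $\Ai$ has no zeros there. Together with
\eqref{out} this proves the second bound.

ii) For $0<s\le\pi/N$ we have
$\arg\sqrt{1-e^{-iNs}}=\frac{\pi-Ns}4\in[0,\frac\pi4)$. By this and by symmetry,
$\Im\int_0^s\sqrt{1-e^{-iNt}}\,dt\ge c|s|^{3/2}$ for real $|s|\le\pi/N$. Hence,
for small $\delta$, \eqref{Qs} implies
\[
\Re\big(\xi(t_l+s)-\xi(t_l)\big)\ge c|k||s|^{3/2},\qquad t_l+s\in I_l .
\]
Since $\xi'=O(k)$, the bound near the ends follows from i). We also obtain
$|Y|^{-2}\le C(1+|\tau|)^{1/2}e^{-c|\tau|^{3/2}}$ on $I_l$, which gives the
second part of \eqref{airy}. By dominated convergence,
\[
e^{2\xi(t_l)}\int_{I_l}\frac{dx}{y^2}=\frac1i\int\frac{d\tau}{Y^2}
\ \longrightarrow\ \frac1{4\pi i}\int_{-i\infty}^{i\infty}\frac{d\tau}{\Ai^2}
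=\frac12 .
\]
Here $\Ai^{-2}=\pi(\Bi/\Ai)'$ and $\Bi/\Ai\to\pm i$ along all rays with
$\pm\arg\tau\in(\frac\pi3,\pi)$. In particular, the small rotation of the line
of integration caused by $\arg k$ has no effect.

iii) By \eqref{xi}, $-2\xi(t_l)=2i\theta(\la)+2i\int_0^{t_l}q\,dx+o(1)$. Let
$Q_0=k^2-\sum_{j=1}^Np_je^{-ijx}$ and $Q_v=Q_0+v(Q-Q_0)$, $0\le v\le1$. Each
$Q_v$ satisfies \eqref{Qs} with its own zero $t_l(v)$, uniformly in $v$, and
$Q-Q_0=O(\log|k|)$ on the paths of integration. The integrand vanishes at the
moving end, so
\[
\frac d{dv}\int_0^{t_l(v)}\sqrt{Q_v}\,dx
=\int_0^{t_l(v)}\frac{Q-Q_0}{2\sqrt{Q_v}}\,dx=O\Big(\frac{\log^2|k|}{|k|}\Big).
\]
Thus we may replace $Q$ by $Q_0$. With $\beta=e^{ix_l}=\omega^l(2a/\nu)^{1/\rho}$
we have
\[
Q_0(x_l+s)=k^2R_\beta(s),\qquad
R_\beta(s)=1-\sum_{j=1}^N\frac{p_j}{p_N}\beta^{N-j}e^{-ijs}.
\]
For small $\beta\in\C$ let $s_\beta$ be the zero of $R_\beta$ near $0$, and set
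\[
A(\beta)=s_\beta+i\int_{-\infty}^0\Big(\sqrt{R_\beta(s_\beta+it)}-1\Big)dt .
\]
Since $R_\beta(s_\beta+it)=(1-e^{Nt})(1+O(\beta e^t))$ for $t\le0$, the function
$A$ is holomorphic near $0$. An elementary integration gives
$iA(0)=(1-\log2)/\rho$. The integral of $\sqrt{Q_0}-k$ over a bounded real
segment, or over a vertical half-line below it, is $O(1/k)$. Therefore
\[
2i\int_0^{t_l}q\,dx=i\nu x_l+i\nu A(\beta)+o(1)
=\frac{2\pi il\nu}N+\frac\nu\rho\log\frac{ea}\nu+i\nu\big(A(\beta)-A(0)\big)+o(1).
\]
Now expand $A$ in powers of $\beta$. The terms of degree $j>\rho$ contribute
$o(1)$, and we obtain \eqref{act}.
\end{proof}

\begin{lemma}\label{LM}
There is a function $M(\la)=1+O(1/k)$, holomorphic in $k\in\Sigma$, such that
\[
\Psi^-(x,\la)=\big(M(\la)+O(e^{-c|k|})\big)\,y(x,\la),\qquad
x\in\Omega,\quad k\in\Sigma_- .
\]
\end{lemma}

\begin{proof}
Put $m(\la)=y(0,\la+h)/y(2\pi,\la)$. Lemma \ref{LT} i) and the covariance of
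$w$ give $m=1+O(|\la|^{-3/2})$. So $M(\la)=\prod_{j\ge0}m(\la+jh)$ is
holomorphic and equals $1+O(1/k)$.

Let $k\in\Sigma_-$. Computing at $x=-i$ we get
$\{y,\Psi^-\}=O(e^{2\xi(-i)})$ from \eqref{asP}. By Lemma \ref{LT} i) and
\eqref{up}, $(\Psi^-/y)'=\{y,\Psi^-\}y^{-2}=O(|k|e^{-|k|})$ on $\Omega$. Thus on
$\Omega$
\[
\Psi^-/y=M_0(\la)+O(e^{-|k|/2}),\qquad M_0(\la)=\Psi^-(0,\la)/y(0,\la)=1+O(1/k).
\]
At $x=2\pi$ this reads $M_0(\la)=m(\la)M_0(\la+h)+O(e^{-|k|/2})$. Iteration
gives $M_0=M+O(e^{-c|k|})$.
\end{proof}

\section{Properties of the function $S$}

By Lemma \ref{LJ}, $S$ is $h$-periodic and holomorphic in a neighbourhood of
the half-plane $\Im\la\le0$. Thus
\[
S=\sum_{n\in\Z}S_n\zeta^n,\qquad \zeta=e^{i\la/f},\quad|\zeta|\ge1 .
\]

\begin{lemma}\label{LS}
There are functions $B_0,\dots,B_{N-1}$, holomorphic for $|\arg\nu|<\delta/2$
and large $|\nu|$, such that
\begin{gather}
S_n=e^{-in^3/(12f)}\,G(n)\Big(\sum_{l=0}^{N-1}\omega^{ln}B_l(n)+O(e^{-cn})\Big)
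\qquad\text{as }n\to+\infty,\label{Sn}\\
B_l(\nu)=\frac{e^{-i\pi/4}}{2\sqrt{\pi f}}\,\sqrt\nu\,e^{P_l(\nu)}(1+o(1))
\qquad\text{as }|\nu|\to\infty .\label{Bl}
\end{gather}
\end{lemma}

\begin{proof}
{\it Step 1: a difference equation.} For $k\in\Sigma_-$ put
$x_*(\la)=x_0-\pi/N\in\Omega$ and
\[
X(\la)=\frac{\Psi^+}{\Psi^-}(x_*(\la),\la),\qquad g(\la)=X(\la)-X(\la+h).
\]
These functions are holomorphic, since $\Psi^-\ne0$ on $\Omega$ by Lemmas
\ref{LT} and \ref{LM}. Covariance and \eqref{SR} give
\[
g(\la)=-2i\int_{x_*(\la)}^{x_*(\la+h)+2\pi}\frac{dx}{\Psi^-(x,\la)^2}.
\]
We integrate over $I_0,\dots,I_{N-1}$, joined to each other and to the two
limits by segments of length $o(1)$. Define $b_l$ in the whole sector by
\[
2M^{-2}\int_{I_l}y^{-2}dx=e^{2i\theta(\la)+2\pi il\nu/N}G(\nu)\,b_l(\nu).
\]
By Lemma \ref{LT}, $b_l$ is holomorphic and $b_l=e^{P_l}(1+o(1))$. Note that
$P_l=o(\nu)$ and $P_l'=o(1)$. For $k\in\Sigma_-$, Lemmas \ref{LT} and \ref{LM}
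yield
\begin{equation}\label{g}
g(\la)=-ie^{2i\theta(\la)}G(\nu)\Big(\sum_le^{2\pi il\nu/N}b_l(\nu)
+O\big(e^{-c|\nu|+2\pi|\Im\nu|}\big)\Big).
\end{equation}
Also, $X(\la)\to0$ as $\la\to+\infty$. Indeed, at the point $\Re x_*+i$ both
$\Psi^+/\Psi^-$ and $e^{-2\xi}$ are $O(e^{-k})$ by \eqref{xi}, \eqref{asP}.
From this point up to $x_*$ we have $(\Psi^-)^{-2}=O(ke^{-k})$, and we use
\eqref{SR}.

{\it Step 2: an integral for $S_n$.} Write $k=\frac n2+\kappa$, so that
$\nu=n+2\kappa$. Then
\begin{equation}\label{ph}
e^{2i\theta(\la)-in\la/f}=e^{-in^3/(12f)}K_n(\kappa),\qquad
K_n(\kappa)=\exp\frac if\Big(n\kappa^2+\frac43\kappa^3\Big).
\end{equation}
Fix a small $\delta_1>0$. Since $(\log G)'=\rho^{-1}\log(a/\nu)$, we have
\begin{equation}\label{sd}
|K_n(\kappa)|\le e^{-nt^2/(2f)},\quad |G(n+2\kappa)|\le G(n)n^{C|t|},\qquad
\kappa=te^{i\pi/4},\ \ |t|\le\delta_1n .
\end{equation}
Let $\la^*$ correspond to $t=-\delta_1n$. Its argument is a fixed small negative
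number. On the segment $[\la^*,\la^*+h]$ we find from \eqref{SR}, \eqref{asP},
\eqref{asF} and \eqref{up}
\[
S-X=\frac{2i\Phi(0,\la)}{D^-\Psi^-(0,\la)}-2i\int_0^{x_*}\frac{dx}{(\Psi^-)^2}
=O\big(e^{Cn}e^{2i\theta(\la)}\big).
\]
So there $(S-X)e^{-in\la/f}=O(e^{-cn^3})$, by \eqref{ph} and \eqref{sd}. The
factor $e^{-in\la/f}$ is $h$-periodic and $X\to0$ at $+\infty$. Hence Cauchy's
theorem gives
\begin{equation}\label{int}
\begin{split}
hS_n&=\int_{\la^*}^{\la^*+h}Xe^{-in\la/f}d\la+O(e^{-cn^3})\\
&=\int_{\la^*}^{+\infty}g\,e^{-in\la/f}d\la+O(e^{-cn^3}).
\end{split}
\end{equation}
In the last integral $d\la=\nu\,d\kappa$, and $\kappa$ runs from
$-\delta_1ne^{i\pi/4}$ straight to $0$ and then along $[0,\infty)$.

{\it Step 3: the saddle point.} Insert \eqref{g} into \eqref{int}. On
$[0,\infty)$ we have $|K_n|=1$ and $G(n+2\kappa)\le G(n)$. By this and
\eqref{sd}, the remainder in \eqref{g} contributes $O(G(n)e^{-cn})$.

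The main terms are holomorphic in all of $\Sigma$. In them we move
$[0,\infty)$ to the path $[0,e^{i\pi/4}]\cup(e^{i\pi/4}+[0,\infty))$. On and
between these paths $|K_n|\le1$ and $|G(n+2\kappa)|\le G(n)e^{-\Re\kappa}$ for
large $n$. On the new half-line $|K_n|\le e^{-n/f}$, so it contributes
$O(G(n)e^{-cn})$. By \eqref{sd}, so does the part $t\le-1$ of the first segment.
We arrive at \eqref{Sn} with
\[
B_l(\nu)=-\frac ih\int_{-e^{i\pi/4}}^{e^{i\pi/4}}K_\nu(\kappa)\,
e^{4\pi il\kappa/N}\,\frac{G(\nu+2\kappa)}{G(\nu)}\,
b_l(\nu+2\kappa)\,(\nu+2\kappa)\,d\kappa ,
\]
where $\nu$ is now an independent variable with $|\arg\nu|<\delta/2$. This is
a holomorphic function. For $\kappa=te^{i\pi/4}$, $|t|\le1$, the integrand is
\[
\nu e^{P_l(\nu)}\exp\big(-\nu t^2/f+O(|t|\log|\nu|)+o(1)\big).
\]
Rescaling $t$ by $|\nu|^{-1/2}$ and using dominated convergence, we get
\eqref{Bl}.
\end{proof}

From now on $S$ is regarded as a function of $\zeta$, and $r=|\zeta|\to\infty$.
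Put $n_r=ar^\rho$. Then
\begin{equation}\label{Gr}
G(\nu)r^\nu=\exp\big(\sigma r^\rho\mu(1-\log\mu)\big),\qquad \mu=\nu/n_r .
\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{(\sigma-\eta)r^\rho})$ for
some $\eta>0$. For $0<\ve<\frac12$ let
\[
W=W(r,\ve)=\{n\in\Z:\ |n-n_r|\le\ve n_r\}.
\]
If $\mu>0$ and $|\mu-1|\ge\ve$, then $\mu(1-\log\mu)\le1-c_\ve(1+\mu)$. Hence,
for any $B(n)$ with $|B(n)|\le e^{o(n)}$, the sum of $G(n)|B(n)|r^n$ over
$n\notin W$ is negligible, and the sum over $n\in W$ is at most
$e^{(\sigma+o(1))r^\rho}$. Fix a large $n_0$. The total contribution to
$\sum|S_n|r^n$ of the terms $n<n_0$ and of the remainders in \eqref{Sn} is also
negligible. In particular,
\begin{equation}\label{ub}
|S(\zeta)|\le e^{(\sigma+o(1))r^\rho}.
\end{equation}

\begin{lemma}\label{L2}
Let $J=[0,2\pi]$. Then
\begin{equation}\label{arc}
\log\max_{\vp\in J}|S(re^{i\vp})|=(\sigma+o(1))r^\rho .
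\end{equation}
If $\pi f\notin\QQ$, then this holds for every closed interval $J$ of positive
length.
\end{lemma}

\begin{proof}
Put $\alpha_l(n)=G(n)r^nB_l(n)$ and $\Xi=\sum_l\sum_{n\ge n_0}|\alpha_l(n)|^2$.
By \eqref{Bl} and \eqref{Gr}, $\log\Xi=(2\sigma+o(1))r^\rho$. Fix $j\in\Z$. By
\eqref{Sn} and the preceding remarks, the $j$-th Fourier coefficient of
$|S(re^{i\vp})|^2$ equals
\begin{equation}\label{cor}
\sum_{l,l'}\sum_{n\in W}e^{i\chi(n)}\alpha_l(n+j)\overline{\alpha_{l'}(n)}+o(\Xi),
\end{equation}
where
\[
\chi(n)=-\frac{(n+j)^3-n^3}{12f}+\frac{2\pi}N\big(l(n+j)-l'n\big).
\]
For $j=0$ the terms with $l=l'$ give $\Xi+o(\Xi)$. Suppose that either $j=0$ and
$l\ne l'$, or $j\ne0$ and $\pi f\notin\QQ$. Then
\[
\eta_L=\sup_m\Big|\frac1L\sum_{n=m+1}^{m+L}e^{i\chi(n)}\Big|\to0
\qquad\text{as }L\to\infty .
\]
In the first case the sum is geometric. In the second we use van der Corput's
inequality: for each integer $d\ne0$ the function $\chi(n+d)-\chi(n)$ is linear
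with slope $-jd/(2f)\notin2\pi\Z$.

By \eqref{Bl} and \eqref{Gr}, $\alpha_l(n+1)/\alpha_l(n)=1+O(\ve)+o(1)$ for $n$
within a bounded distance of $W$. Let $L\ve\le1$, cover $W$ by consecutive
blocks of $L$ integers, and freeze the amplitudes on each block. The inner sum
in \eqref{cor} is then at most $C_j(\eta_L+L\ve+o(1))\Xi$ in modulus. Now let
$r\to\infty$, then $\ve\to0$, then $L\to\infty$.

It follows that the measure $\Xi^{-1}|S(re^{i\vp})|^2d\vp/2\pi$ has mass tending
to $1$. If $\pi f\notin\QQ$, it converges weakly to $d\vp/2\pi$. This gives the
lower bound in \eqref{arc}, and \eqref{ub} is the upper bound.
\end{proof}

Without the cubic phase the series is large in one direction only. The proof
uses the classical summation by residues, cf. \cite{L}.

\begin{lemma}\label{LL}
Let $B$ be holomorphic for $|\arg\nu|<\delta/2$, $|\nu|\ge n_0$, and let
$|B(\nu)|\le e^{o(|\nu|)}$. Put $F_B(\zeta)=\sum_{n\ge n_0}G(n)B(n)\zeta^n$. Then
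for each $\gamma>0$ the function $F_B(re^{i\vp})$ is negligible, uniformly in
$\gamma\le\vp\le2\pi-\gamma$.
\end{lemma}

\begin{proof}
It is enough to sum over $W$, with $\ve$ small. Let $\Gamma$ be the circle with
diameter $[\min W-\frac12,\max W+\frac12]$. The sum equals
\[
\oint_\Gamma G(\nu)r^\nu B(\nu)\frac{e^{i\nu\vp}}{e^{2\pi i\nu}-1}\,d\nu .
\]
On $\Gamma$ the fraction is
$O(e^{-\gamma|\Im\nu|})=O(e^{-\sigma r^\rho\rho\gamma|\Im\mu|})$. Since
$|\mu-1|=\ve+o(1)$ there,
\[
\Re\,\mu(1-\log\mu)=1-\tfrac12\ve^2+(\Im\mu)^2+O(\ve^3)+o(1).
\]
For small $\ve<\rho\gamma$ the integrand is therefore
$O(e^{\sigma r^\rho(1-\ve^2/4)})$, by \eqref{Gr}.
\end{proof}

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorem \ref{T1}.} i) By Lemma \ref{LJ} ii), $D^+$ is a
holomorphic function of $\zeta\in\C\setminus\{0\}$. It has no zeros for
$0<|\zeta|\le1$ and has a finite nonzero limit at $0$. This gives i).

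ii) For $|\zeta|\ge1$ the same lemma gives
\begin{equation}\label{DS}
c|S|\le|D|\le C|S| .
\end{equation}
So \eqref{type} follows from Lemma \ref{L2}. \qed

\medskip
Let $\mathfrak n(r)$ be the number of zeros of $D$ in $|\zeta|\le r$. Then
$\cN(T)=\mathfrak n(r)$ and $r^\rho=e^{NT/(2f)}$ for $r=e^{T/f}$. The functions
\[
U_r(\zeta)=r^{-\rho}\log|D(r\zeta)|
\]
are subharmonic and locally uniformly bounded above, and $U_r(0)\to0$. By
\cite[Theorem 4.1.9]{H}, every sequence $r_j\to\infty$ has a subsequence along
which $U_{r_j}$ converges in $L^1_{loc}(\C)$ to a subharmonic function $U$, and
\begin{equation}\label{har}
\limsup_{j\to\infty}\ \max_KU_{r_j}\le\max_KU\qquad\text{for each compact }K .
\end{equation}
By \eqref{type}, $U\le\sigma|\zeta|^\rho$. Now apply \eqref{har}, \eqref{DS} and
Lemma \ref{L2} to circles and to arcs. Since $U$ is upper semicontinuous, every
such limit satisfies
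\begin{equation}\label{lim}
\max_{|\zeta|=t}U=\sigma t^\rho\quad\text{for all }t>0;\qquad
U=\sigma|\zeta|^\rho\quad\text{if }\pi f\notin\QQ .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{T2}.} The upper bound follows from
\eqref{type} and Jensen's formula. Suppose that the lower bound fails. Then
$\mathfrak n(r_j)=o(r_j^\rho)$ for some $r_j\to\infty$, and we may assume
$U_{r_j}\to U$. The function $U$ is harmonic in the unit disc. By \eqref{lim},
$\pi f\in\QQ$. Comparing the first nonzero Taylor term of $U$ with
\eqref{lim}, we see that $\rho$ is an integer and
\begin{equation}\label{tay}
U=\sigma\Re(e^{i\vp_0}\zeta^\rho)+O(|\zeta|^{\rho+1})
\qquad\text{for some }\vp_0\in\R .
\end{equation}

{\it Step 1: averaging.} Consider
\[
\tilde S(\zeta)=\frac1\rho\sum_{l=0}^{\rho-1}S(\omega^{2l}\zeta)
=\sum_mS_{\rho m}\zeta^{\rho m}.
\]
The sequence $v(m)=e^{-i\rho^3m^3/(12f)}$ has an even period $d$. Write
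$v(m)=\sum_\vt\hat v(\vt)e^{i\vt m}$, where $\vt$ runs over
$\frac{2\pi}d\Z/2\pi\Z$. Put
\[
B^+=\sum_{l\text{ even}}B_l,\qquad B^-=\sum_{l\text{ odd}}B_l,\qquad
B^\vt=\hat v(\vt)B^++\hat v(\vt+\pi)B^- .
\]
Since $\omega^{l\rho m}=(-1)^{lm}$, formula \eqref{Sn} shows that, up to a
negligible term,
\[
\tilde S=\sum_\vt\tilde F_\vt,\qquad
\tilde F_\vt(\zeta)=\sum_{\rho m\ge n_0}G(\rho m)B^\vt(\rho m)(e^{i\vt}\zeta^\rho)^m .
\]
The function $\tilde F_\vt$ is the mean of
$F_{B^\vt}(\omega^{2l}e^{i\vt/\rho}\zeta)$ over $l$. By Lemma \ref{LL} it is
negligible when $\arg\zeta^\rho$ lies outside the arc $J_\vt$ of length $\pi/d$
centred at $-\vt$. These arcs are separated by gaps of length $\pi/d$.

Let $J$ be the open arc of length $\pi/(2d)$ centred at $-\vp_0$. By
\eqref{tay} we can fix a small $t$ such that $U<\sigma t^\rho$ on the compact
set $\{|\zeta|=t,\ \arg\zeta^\rho\notin J\}$. From now on $r=tr_j$. By
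\eqref{har}, $S$ is negligible for $\arg\zeta^\rho\notin J$, and hence so is
$\tilde S$. There is $\vt_0$ such that $J$ meets no $J_\vt$ with $\vt\ne\vt_0$.
For each such $\vt$ the function $\tilde F_\vt$ is then negligible on $J_\vt$ as
well, that is, on the whole circle. Cauchy's inequalities and \eqref{Gr} give,
for some small fixed $\ve$,
\begin{equation}\label{small}
|B^\vt(n)|\le e^{-cn_r},\qquad n\in W(r,\ve)\cap\rho\Z,\quad\vt\ne\vt_0 .
\end{equation}

{\it Step 2: neither $B^+$ nor $B^-$ satisfies such a bound.} For indices $l$
of one parity, the functions $P_l$ in \eqref{act} have the same constant term
$c_\rho(-1)^l$. Their differences are therefore linear combinations of powers
$\nu^\gamma$ with $0<\gamma<1$. Among these indices choose $l_0$ for which
$\Re P_{l_0}(\nu)$ is maximal for all large $\nu>0$. For each $l$ of this
parity, $e^{P_l-P_{l_0}}$ on the positive half-line is either identically $1$, or
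tends to $0$, or equals $e^{i\chi}$, where $\chi$ is a nonzero real combination
of such powers.

In the last case $\chi'\to0$ monotonically for large $\nu$, and
$\nu|\chi'|\to\infty$. Comparing the sum with the integral and integrating by
parts, we see that the mean of $e^{i\chi}$ over $W\cap\rho\Z$ tends to $0$. By
\eqref{Bl}, the mean of $n^{-1/2}e^{-P_{l_0}(n)}B^\pm(n)$ over $W\cap\rho\Z$ has
a nonzero limit. Thus $\max_{W\cap\rho\Z}|B^\pm|\ge e^{-o(n_r)}$.

{\it Step 3.} By \eqref{small} and Step 2, the span in $\C^2$ of the vectors
$(\hat v(\vt),\hat v(\vt+\pi))$, $\vt\ne\vt_0$, contains neither $(1,0)$ nor
$(0,1)$. So it lies in a line which is not a coordinate axis. Hence there is
$\varkappa\ne0$ such that $\hat v(\vt)+\varkappa\hat v(\vt+\pi)=0$ for all
$\vt\ne\vt_0$. This means that
\[
v(m)\big(1+\varkappa(-1)^m\big)=C_1e^{i\vt_0m},\qquad m\in\Z,
\]
for some $C_1\in\C$. But $v(0)=v(1)v(-1)=1$. Taking $m=0,\pm1$ we get
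$(1+\varkappa)^2=C_1^2=(1-\varkappa)^2$, so $\varkappa=0$. This contradiction
proves \eqref{two}. \qed

\medskip\noindent{\bf Proof of Theorem \ref{T3}.} i) By \eqref{lim},
$U_r\to\sigma|\zeta|^\rho$ in $L^1_{loc}$. The measure $\frac1{2\pi}\Delta U_r$ is
$r^{-\rho}$ times the counting measure of the zeros of $D(r\,\cdot)$. It converges
weakly to the measure with density $\frac{\sigma\rho^2}{2\pi}|\zeta|^{\rho-2}$.
The limit gives the mass $a\alpha/2\pi$ to a sector of the unit disc of opening
$\alpha$, and no mass to its boundary. Since $\arg\zeta=\Re\la/f$, this is
\eqref{weyl} for $|J|<h$. Longer intervals are split into shorter ones. The last
two assertions follow directly from \eqref{weyl}.

ii) Each sequence $e^{-in^3/(12f)}\omega^{ln}$ is now periodic. By \eqref{Sn}, up
to a negligible term $S$ is a finite linear combination of functions
$F_{B_l}(e^{i\vt}\zeta)$. By Lemma \ref{LL} and \eqref{DS}, $D$ is negligible on
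some fixed arc of directions. Together with \eqref{type} and Jensen's formula
this gives, for some $\eta>0$ and all large $r=e^{T/f}$,
\[
\frac1f\int_0^T\cN(t)\,dt
=\frac1{2\pi}\int_0^{2\pi}\log\frac{|D(re^{i\vp})|}{|D(0)|}\,d\vp
\le(\sigma-\eta)r^\rho .
\]
Since $\rho\sigma=|p_N|^{1/2}$, we obtain \eqref{fail}. \qed

\end{document}
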